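# Close-to-touching acoustic resonators: uniform asymptotics, frequency saturation and sharp gradient bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the subwavelength resonances of $N$ smooth, strictly convex resonators in $\mathbb R^3$ as the density contrast $\delta$ tends to zero, with errors that are uniform in all the gap widths $\epsilon$. The capacitance matrix must be corrected by one term for each gap, which for spheres is a digamma function. The factor $|\log\epsilon|$ in the known frequency formulas becomes $|\log(\epsilon+\delta^2)|$, and the sharp blow-up rate of the gradient is $(\epsilon+\delta^2)^{-1}$. This extends the theorems of Ammari, Davies and Yu to every relation between $\epsilon$ and $\delta$. It also corrects them, and their later generalizations, for exponentially small gaps.

## 1. Introduction

### 1.1 The problem

Let $D_1,\dots,D_N\subset\mathbb R^3$ be rigid copies of fixed bounded convex domains with smooth boundaries of positive Gaussian curvature. Their closures are disjoint and lie in a fixed ball $B_R$. Otherwise their positions are arbitrary. Put $D=\bigcup D_i$ and $\Omega=\mathbb R^3\setminus\overline D$.

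Fix wave speeds $v,v_b>0$, and let $k=\omega/v$ and $k_b=\omega/v_b$. A *resonance* is a number $\omega\in\mathbb C$ for which

$$
(\Delta+k^2)u=0\ \text{in }\Omega,\qquad(\Delta+k_b^2)u=0\ \text{in }D,\qquad u^{\rm ext}=u^{\rm int},\quad\delta\,\partial_\nu u^{\rm ext}=\partial_\nu u^{\rm int}\ \text{on }\partial D\tag{1.1}
$$

has a nonzero outgoing solution $u$, called a *mode*.

The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the shapes and on $N,R,v,v_b$. **They do not depend on $\delta$ or on the positions of the bodies.** We write $\Lambda=\log(1/\delta)$.

For $a\in\mathbb C^N$, let $V_a$ equal $a_i$ on $\overline{D_i}$, be harmonic in $\Omega$, and vanish at infinity. The capacitance matrix $\mathsf C$ is the symmetric matrix with $a^T\mathsf Ca=\int|\nabla V_a|^2$ for real $a$. Put $\mathsf M=\operatorname{diag}(|D_i|)$ and $q=\mathsf C(1,\dots,1)^T$.

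### 1.2 Previous results

For a *fixed* configuration, the subwavelength resonances are $\pm v_b\sqrt{\delta\lambda}$ to leading order, where $\lambda$ runs over the eigenvalues of $\mathsf M^{-1}\mathsf C$. The next term is also known [ADH, FA]. The error constants depend on the configuration.

Ammari, Davies and Yu [ADY, Theorems 4.4 and 5.2] considered two balls at distance $\epsilon\asymp\exp(-\delta^{\beta-1})$, where $0<\beta<1$. They state that
$$|\omega_1|\asymp\sqrt\delta,\qquad|\omega_2|\asymp\sqrt{\delta|\log\epsilon|}\asymp\delta^{\beta/2},\qquad\max|\nabla u_2|\asymp1/\epsilon .$$
They also state that $\max|\nabla u_1|$ is of order $1$ for equal radii and $(\epsilon|\log\epsilon|)^{-1}$ otherwise.

Li and Zhao [LZ1] extended this analysis to two convex bodies, and Li and Zhang [LZ2] to chains, rings and arrays of balls. Both use the same reduction to $\mathsf C$. Gong, Li and Zhang [GLZ] treat chains with a defect. They point out that the fixed-geometry estimates need not be uniform, and so let $\delta\to0$ first and $\epsilon\to0$ afterwards.

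In static conduction, Batchelor and O'Brien [BO] found by formal asymptotics and numerics that the flux between two highly conducting spheres saturates when $\epsilon\lesssim\delta^2$. See also [Po, LQ]. The contact problem (1.2) below is their local model.

For the static equation, the gradient is bounded uniformly in $\epsilon$ at fixed contrast [LV], and its blow-up rate at infinite contrast is known [BLY]. Sharp dependence on both parameters is known for discs in the plane [AKL, DL].

### 1.3 New results

Consider a pair $e=\{i,j\}$ with $i<j$. Let $\epsilon_e$ be the length, and $x_e$ the midpoint, of the shortest segment from $D_i$ to $D_j$. Use coordinates $(x',x_3)$ centred at $x_e$, with the $x_3$-axis along this segment. The gap then has width $\epsilon_e+x'\cdot Q_ex'+O(|x'|^3)$, where $Q_e$ is positive definite. Put
$$h_0(x')=\epsilon_e+x'\cdot Q_ex',\qquad L_e=|\log(\epsilon_e+\delta^2)|,\qquad b_e=a_j-a_i .$$
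Let $w=w_e(x',t)$ be the solution of the *contact problem*
$$
\Delta w=0\quad(t>0),\qquad-\partial_tw=\frac{2\delta(1-w)}{h_0}\quad(t=0),\qquad w\to0\ \text{at infinity}.\tag{1.2}
$$
Define $\Gamma_e$ and the symmetric matrix $\mathsf A$ by
$$
\Gamma_e=\int_{\mathbb R^2}\frac{w_e(x',0)}{h_0(x')}\,dx',\qquad a^T\mathsf Aa=a^T\mathsf Ca-\sum_e\Gamma_eb_e^2 .
$$
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $\mathsf M^{-1}\mathsf A$.

**Theorem 1 (frequencies).** There are $\delta_0,\omega_0>0$ such that the following hold for all $0<\delta<\delta_0$ and all configurations.

(a) We have $c\le\lambda_n\le C\Lambda$, and for real $a$,
$$a^T\mathsf Aa=\sum_e\frac{\pi L_e}{\sqrt{\det Q_e}}\,b_e^2+O(|a|^2).$$

(b) The disc $|\omega|<\omega_0$ contains exactly $2N$ resonances, counted with multiplicity. They are $\pm v_b\sqrt{\delta\lambda_n}+O(\delta)$. We denote those with positive real part by $\omega_n$.

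(c) Suppose that $\lambda_n$ is simple and at distance at least $g>0$ from the other eigenvalues. Let $\xi$ be a real eigenvector with $\xi^T\mathsf M\xi=1$. Then
$$\omega_n=v_b\sqrt{\delta\lambda_n}-\frac{\mathrm i\,\delta v_b^2}{8\pi v}(q\cdot\xi)^2+O_g(\delta^{3/2}\Lambda^3).$$

(d) If $Q_e=I/(2r_*)$, then, with $\psi$ the digamma function,
$$\Gamma_e=4\pi r_*\Big[\psi\Big(\tfrac12+\delta\sqrt{2r_*/\epsilon_e}\Big)-\psi\big(\tfrac12\big)\Big].$$
For balls this applies with $r_*=r_ir_j/(r_i+r_j)$.

Let $a_i$ be the mean of a mode over $D_i$. We shall see that $a\ne0$, and we normalize modes by $|a|=1$. Since modes grow at infinity, we estimate them in $\Omega'=\Omega\cap B_{2R}$.

**Theorem 2 (gradients).** Let $\delta<\delta_0$, and let $u$ be a normalized mode with $|\omega|<\omega_0$. Then
$$|\nabla u(x)|\le C+C\sum_e\frac{|b_e|+\delta^{1/6}}{\epsilon_e+\delta^2+|x-x_e|^2},\qquad x\in\Omega'.$$
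Conversely, there is a constant $\epsilon_0>0$ such that for every pair with $\epsilon_e<\epsilon_0$,
$$\sup_{\Omega'}|\nabla u|\ge\frac{c|b_e|-C\delta^{1/6}}{\epsilon_e+\delta^2}.$$

**Corollary 3 (two resonators).** Let $N=2$, and let $\epsilon$ and $\delta$ be small, with no relation between them. Put $L=|\log(\epsilon+\delta^2)|$.

(a) We have $|\omega_1|\asymp\sqrt\delta$, and
$$\omega_2=v_b\sqrt{\delta\Big(\frac1{|D_1|}+\frac1{|D_2|}\Big)\frac{\pi L}{\sqrt{\det Q}}}+O\big(\sqrt{\delta/L}\big),\qquad\sup_{\Omega'}|\nabla u_2|\asymp\frac1{\epsilon+\delta^2}.$$

(b) For balls of different radii, $\sup_{\Omega'}|\nabla u_1|\asymp\big((\epsilon+\delta^2)L\big)^{-1}$. If a reflection in a plane exchanges the two bodies, then $\sup_{\Omega'}|\nabla u_1|\asymp1$.

(c) For two balls of radius $r$,
$$\omega_2^2=\frac{3\delta v_b^2}{r^2}\Big[\frac12\log\frac r{4\epsilon}-\psi\Big(\frac12+\delta\sqrt{\frac r\epsilon}\Big)+O(\sqrt\epsilon+\delta\Lambda^3)\Big].$$

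For $\epsilon\gg\delta^2$ this proves the formulas of [ADY] in terms of $\epsilon$, now with uniform errors. For $\epsilon\asymp\exp(-\delta^{\beta-1})$ it gives instead, for equal balls,
$$\omega_2^2=\frac{3\delta v_b^2}{r^2}\Big[\log\frac1{2\delta}+O(\delta\Lambda^3)\Big],\qquad\sup_{\Omega'}|\nabla u_2|\asymp\delta^{-2}.$$

By Theorem 1, the resonances of size $\delta^{\beta/2}$ stated for this regime in [ADY, LZ1, LZ2] do not exist. The proof of [ADY, Lemma 4.1] uses the fact that a density almost annihilated by $-\frac12I+\mathcal K_D^*$ is close to the kernel of that operator. The constant in that step depends on $\epsilon$. The capacitance computations in those papers are unaffected. We do not treat the contacts of vanishing curvature that [LZ1] also considers.

The reason for saturation is that a mode need not be nearly constant on each body. In the energy $E$ defined below, changing it by order one within distance $\delta$ of a contact costs only $O(1)$ inside the bodies. Sections 3 and 4 construct this boundary layer. Sections 5 and 6 deduce the asymptotics of frequencies and modes. Section 7 proves a gradient estimate that is uniform in both parameters.

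## 2. Preliminaries

Throughout, $\delta$ is sufficiently small.

### Geometry

Fix a small $r_0\le\min(1,R/10)$, and put $\epsilon_0=r_0^2/4$. Call $e$ a *neck* if $\epsilon_e<\epsilon_0$. At each boundary point, each body has an inner and an enclosing tangent ball of fixed radii. This has two consequences.

- For small $r_0$, a ball of radius $100r_0$ meets at most two bodies. Hence the balls $B(x_e,10r_0)$ around the necks are disjoint, and each meets only its own two bodies.
- If $x$ lies outside all the balls $B(x_e,r_0/8)$ around the necks, then $B(x,c)$ meets at most one body.

In a neck we drop the index $e$ and write $D_-=D_i$, $D_+=D_j$. The facing boundaries are graphs $x_3=f_\pm(x')$. Put
$$h=f_+-f_-,\qquad G=\{|x'|<r_0,\ f_-<x_3<f_+\},\qquad\tau=\frac{x_3-\frac12(f_++f_-)}h .$$
With $\nabla'=\nabla_{x'}$, and with constants independent of small $r_0$,
$$
h\asymp h_0\asymp\epsilon+|x'|^2,\quad|h-h_0|\le C|x'|^3,\quad|\nabla f_\pm|\le C|x'|,\quad|\nabla'\tau|\le\frac{C|x'|}h,\quad|\nabla'^2\tau|\le\frac Ch.\tag{2.1}
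$$
For a function $\phi$ and $0\le t<r_0$, write
$$\phi_\pm(x',t)=\phi(x',f_\pm(x')\pm t),\qquad[\phi](x')=\phi_+(x',0)-\phi_-(x',0).$$

### A single interface

**Lemma 4.** Suppose that $B(x,\rho)$ meets at most one body, where $\rho\le r_0$. If $u$ solves (1.1) in this ball and $|\omega|\le1$, then for every constant $u_0$,
$$|\nabla u(x)|\le C\rho^{-5/2}\|u-u_0\|_{L^2(B(x,\rho))}+C\rho|u_0|.$$

*Proof.* Rescale to $\rho=1$. Away from the interface this is an interior estimate. Near the interface, use normal coordinates and reflect one side onto the other. The two restrictions of $u-u_0$ solve a diagonal elliptic system with constant right-hand side $O(\rho^2|u_0|)$. The Lopatinskii determinant of the transmission conditions is a nonzero multiple of $1+\delta$. Hence the local Schauder estimates of [ADN] hold uniformly for $\delta\in[0,1]$. The usual interpolation puts the $L^2$ norm on the right. ∎

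### The energy space

Let $\sigma=1/\delta$ in $D$ and $\sigma=1$ in $\Omega$. Put
$$E(u,\phi)=\int_{\mathbb R^3}\sigma\nabla u\cdot\nabla\phi,\qquad\|u\|_E^2=E(u,\bar u).$$
Let $\mathcal H$ be $H^1(B_{4R})$, each element being extended by the decaying harmonic function outside $B_{4R}$. Let $\mathcal H_0$ consist of the elements with mean zero on every $D_i$. The Sobolev and Poincaré inequalities give
$$
\|\phi\|_{H^1(B_{4R})}\le C\|\phi\|_E\quad(\phi\in\mathcal H),\qquad\|\phi\|_{H^1(D)}\le C\sqrt\delta\,\|\phi\|_E\quad(\phi\in\mathcal H_0).\tag{2.2}
$$

Let $U_a\in\mathcal H$ be the element with means $a_i$ that is $E$-orthogonal to $\mathcal H_0$. Define the symmetric matrix $\mathsf C^\delta$ by $a^T\mathsf C^\delta a=E(U_a,U_a)$. By (2.2), $\mathsf C^\delta\ge cI$.

**Lemma 5.** In each neck, $V_a=\frac12(a_i+a_j)+b_e\tau+O(|a|h)$ in $G$. Moreover,
$$
E(V_a,\phi)=\sum_{\text{necks}}b_e\int_{|x'|<r_0}\frac{[\phi]}h\,dx'+O\Big(|a|\int_{\partial D}|\phi|\Big),\qquad\phi\in\mathcal H.\tag{2.3}
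$$

*Proof.* We have $|V_a|\le|a|$. Estimates for the Dirichlet problem then give $|\nabla V_a|\le C|a|$ outside the balls $B(x_e,r_0/8)$.

In $G$, the function $y=V_a-\frac12(a_i+a_j)-b_e\tau$ vanishes on both faces, and $|\Delta y|\le C|a|/h$. Put $\Theta=h(\frac14-\tau^2)$. By (2.1), $-\Delta\Theta\ge2/h-C\ge1/h$ if $r_0$ is small. On the lateral boundary, $|y|\le C|a|\Theta$ because $\nabla y$ is bounded there. The maximum principle gives $|y|\le C|a|\Theta$ in $G$.

It follows that $|\nabla y|\le C|a|$ on the faces. The flux of $\tau$ out of $G$ through the upper and lower faces is $(\pm1/h+O(1))\,dx'$. Green's formula now gives (2.3). ∎

## 3. The contact problem

Write $X=(x',t)$, and put
$$\eta=\sqrt{\epsilon+\delta^2},\qquad d=\eta+|X|,\qquad\mu(x')=\frac{1-w(x',0)}{h_0(x')},\qquad\mathcal N=w+d\,|\nabla w|.$$

**Lemma 6.** Problem (1.2) has a unique solution. It satisfies $0\le w\le1$ and
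$$
0\le\mu\le\frac C{d^2},\qquad w\le\frac{C\delta}d\log\frac{2d}\eta.\tag{3.1}
$$
For $\eta\le|X|\le r_0$ we have $\mathcal N\le C\delta\Lambda/d$. For $1<p<\infty$, the $L^p$ averages of $\mathcal N$ over the half-ball $\{|X|<\eta\}$ and over its flat face are at most $C_p\delta/\eta$.

Consequently, in any integral of $d^\gamma\mathcal N^p$ over the half-ball $\{|X|<r_0\}$ or its flat face, we may replace $\mathcal N$ by $C\delta\Lambda/d$.

*Proof.* Uniqueness follows from the maximum principle. Functions in $\dot H^1(\mathbb R^3_+)$ have traces in $L^4$, and $1/h_0\in L^{4/3}\cap L^2$. The Lax–Milgram theorem therefore gives $w\in\dot H^1(\mathbb R^3_+)$ with
$$
\int_{t>0}\nabla w\cdot\nabla\phi=2\delta\int_{t=0}\mu\phi\qquad\text{for all }\phi\in\dot H^1(\mathbb R^3_+).\tag{3.2}
$$
It is smooth up to the boundary. Testing with $\min(w,0)$ and $\max(w-1,0)$ gives $0\le w\le1$.

Thus $0\le\mu\le1/h_0$. This proves the bound on $\mu$ unless $\epsilon<\delta^2$ and $|x'|<\delta$. In that case use the harmonic polynomial
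$$P=h_0(x')+2\delta t-t^2\operatorname{tr}Q .$$
Both $P$ and $1-w$ satisfy $\partial_tf=2\delta f/h_0$ at $t=0$. On the top and side of the cylinder $\{|x'|<\delta,\ 0<t<\delta/\operatorname{tr}Q\}$ we have $P\ge h_0+\delta t\ge c\delta^2$. The maximum principle gives $1-w\le CP/\delta^2$ in the cylinder, so $\mu\le C/\delta^2$ there.

By (3.2),
$$w(X)=\frac\delta\pi\int_{\mathbb R^2}\frac{\mu(y')}{|X-(y',0)|}\,dy'.$$
For $|X|\le\eta$ the integral is $O(1/\eta)$. For $|X|>\eta$, split it at $|y'|=|X|/2$. This gives the bound on $w$, and in particular its decay.

Let $|X|\ge\eta$. On a half-ball of radius $|X|/4$ at distance comparable to $|X|$ from the origin, the rescaled Robin coefficient $2\delta|X|/h_0$ is $O(\delta/|X|)=O(1)$, together with its rescaled derivatives. Boundary and interior Schauder estimates give the pointwise bound on $\mathcal N$.

Finally, the Riesz transforms and the Poisson semigroup are bounded on $L^p$. Hence $\|\nabla w(\cdot,t)\|_p\le C_p\delta\|\mu\|_p\le C_p\delta\eta^{2/p-2}$ for all $t\ge0$. This gives the averaged bounds. ∎

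If $e$ is not a neck, (3.1) gives $\Gamma_e=O(\delta)$.

**Proof of Theorem 1(d).** We use a continuous line of images, an idea used for nearly touching spheres by Poladian [Po]. Put $X=\sqrt{2r_*\epsilon}\,y$ and $\kappa=\delta\sqrt{2r_*/\epsilon}$. The boundary condition becomes
$$
-(1+|y'|^2)\partial_{y_3}w+2\kappa w=2\kappa.\tag{3.3}
$$
We claim that
$$w=\int_1^\infty\frac{n(z)\,dz}{|y+(0,0,z)|},\qquad n(z)=\frac{2\kappa}{\sqrt{z^2-1}}\Big(\frac{z-1}{z+1}\Big)^\kappa .$$
The right side is harmonic and decays. Note that $((z^2-1)n)'=(z+2\kappa)n$. With $\Pi=(|y'|^2+z^2)^{-1/2}$, the left side of (3.3) equals
$$\int_1^\infty n\big[(z+2\kappa)\Pi+(z^2-1)\partial_z\Pi\big]dz=\Big[(z^2-1)n\Pi\Big]_1^\infty=2\kappa .$$
This proves the claim.

For $z=\cosh s$ we have $\int_{\mathbb R^2}\Pi\,(1+|y'|^2)^{-1}dy'=2\pi s/\sinh s$. Integrating by parts and then substituting $p=\tanh^2(s/2)$, we obtain
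$$\frac\Gamma{4\pi r_*}=\int_0^\infty\frac{2\kappa s\tanh^{2\kappa}(s/2)}{\sinh s}\,ds=\int_0^\infty\big(1-\tanh^{2\kappa}\tfrac s2\big)ds=\int_0^1\frac{p^{-1/2}-p^{\kappa-1/2}}{1-p}\,dp .$$
The last integral is $\psi(\frac12+\kappa)-\psi(\frac12)$. ∎

## 4. The approximate field

Fix a smooth cutoff $0\le\chi(X)\le1$ that equals $1$ for $|X|\le r_0/2$ and is supported in $|X|<r_0$. For each neck define $W=W_e\in\mathcal H$ by
$$W_\pm=\pm\tfrac12\chi w\ \text{ in }D_\pm,\qquad W=\tau\cdot(\chi w)(x',0)\ \text{ in }G,\qquad W=0\ \text{ elsewhere}.$$
Then $[W]=(\chi w)(x',0)$. Put
$$\Phi_a=V_a-\sum_{\text{necks}}b_eW_e .$$

**Lemma 7.** For $|a|\le1$ and $\phi\in\mathcal H$,
$$|E(\Phi_a,\phi)|\le C\Lambda\|\phi\|_{H^1(D)}+C\delta\Lambda^{3/2}\|\nabla\phi\|_{L^2},\tag{4.1}$$
$$|E(\Phi_a,\phi)|\le C\Lambda\delta^{-1/10}\|\phi\|_{W^{1,10/7}(D)}+C\Lambda\delta^{1/5}\|\nabla\phi\|_{L^{10/7}(B_{2R})},\tag{4.2}$$
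$$|E(\Phi_a,W_e)|\le C\delta\Lambda^3.\tag{4.3}$$

*Proof.* The map $(x',t)\mapsto(x',f_\pm\pm t)$ preserves volume, and its differential is within $C|x'|$ of an isometry. Also,
$$\nabla(\chi w)\cdot\nabla\phi_\pm=\nabla w\cdot\nabla(\chi\phi_\pm)+w\nabla\chi\cdot\nabla\phi_\pm-\phi_\pm\nabla w\cdot\nabla\chi .$$
So (3.2) gives
$$\frac1\delta\int_D\nabla W\cdot\nabla\phi=\int\chi\mu[\phi]\,dx'+O(I_1),\qquad I_1=\sum_\pm\int_{|X|<r_0}\frac{\mathcal N}\delta\big(|\phi_\pm|+|\nabla\phi_\pm|\big).$$
In the gap, integration in $x_3$ gives
$$\int_G\nabla W\cdot\nabla\phi=\int\frac{\chi w}h[\phi]\,dx'+O(I_2),\qquad I_2=\int_G|\nabla'W||\nabla'\phi|.$$
Multiply these identities by $b_e$ and subtract them from (2.3). By (2.1) and (3.1), the resulting coefficient of $b_e[\phi]$ is
$$\frac{1-\chi w}h-\chi\mu=\frac{1-\chi}h+\chi\mu\Big(\frac{h_0}h-1\Big)=O(1/d).$$
Therefore
$$
|E(\Phi_a,\phi)|\le C\int_{\partial D}|\phi|+C\sum_{\text{necks}}(I_1+I_2+I_3),\qquad I_3=\sum_\pm\int_{|x'|<r_0}\frac{|\phi_\pm(x',0)|}d\,dx'.\tag{4.4}
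$$

We apply Hölder's inequality with $p=2$ or $p=10/3$. The trace of $W^{1,p'}(D)$ lies in the dual of $L^{2p/3}(\partial D)$. By Lemma 6, the relevant norms for $I_1$ and $I_3$ satisfy
$$\|\mathcal N/\delta\|_{L^p(|X|<r_0)}+\|1/d\|_{L^{2p/3}(|x'|<r_0)}\le\begin{cases}C\Lambda,&p=2,\\C\Lambda\delta^{-1/10},&p=10/3.\end{cases}$$
For $I_2$, we have $|\nabla'W|\le C(w|x'|/h+\mathcal N/d)$ in $G$, and $c|x'|^2\le h\le Cd^2$. Hence
$$\int_G|\nabla'W|^p\le C\int_{|x'|<r_0}\big(w^p|x'|^{2-p}+\mathcal N^pd^{2-p}\big)dx'\le\begin{cases}C\delta^2\Lambda^3,&p=2,\\C\Lambda^p\delta^{4-p},&p=10/3.\end{cases}$$
This proves (4.1) and (4.2).

For $\phi=W_e$, the first term in (4.4) is $O(\delta\Lambda)$, and
$$I_1\le C\delta\Lambda^2\int_{|X|<r_0}d^{-3}\le C\delta\Lambda^3,\qquad I_2\le C\delta^2\Lambda^3,\qquad I_3\le C\delta\Lambda^2 .$$
This proves (4.3). ∎

**Proposition 8.** Theorem 1(a) holds. Moreover,
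$$\mathsf C^\delta=\mathsf A+O(\delta\Lambda^3),\qquad\|U_a-\Phi_a\|_E\le C\sqrt\delta\,\Lambda|a|.$$

*Proof.* Let $a$ be a real unit vector. Since $|1/h-1/h_0|\le C/|x'|$, (3.1) gives $\int\chi w/h\,dx'=\Gamma_e+O(\delta\Lambda^2)$. Apply (2.3) with $\phi=W_e$, and recall that $\Gamma_e=O(\delta)$ for the pairs that are not necks. We obtain
$$E(V_a,\Phi_a)=a^T\mathsf Aa+O(\delta\Lambda^2).\tag{4.5}$$

Applying (2.3) with $\phi=\Phi_a$ instead gives
$$E(V_a,\Phi_a)=\sum_{\text{necks}}b_e^2\int_{|x'|<r_0}\frac{1-\chi w}h\,dx'+O(1).$$
By (3.1), the disc $|x'|<\eta$ contributes $O(1)$, and so does the term $\chi w/h$ on $|x'|>\eta$. What remains is
$$\int_{\eta<|x'|<r_0}\frac{dx'}h=\int_{\eta<|x'|<r_0}\frac{dx'}{x'\cdot Qx'}+O(1)=\frac{\pi L_e}{\sqrt{\det Q}}+O(1).$$
For the other pairs $L_e=O(1)$. This proves the expansion in Theorem 1(a). In particular $\mathsf A=O(\Lambda)$.

By (3.1), the vector of means of $\Phi_a$ is $\mathsf Ja$, where $\mathsf J=I+O(\delta\Lambda)$. Thus $y=\Phi_a-U_{\mathsf Ja}$ lies in $\mathcal H_0$. By (4.1) and (2.2),
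$$\|y\|_E^2=E(\Phi_a,y)\le C\sqrt\delta\,\Lambda\|y\|_E .$$
Together with (4.3) and (4.5), this gives
$$(\mathsf Ja)^T\mathsf C^\delta\,\mathsf Ja=E(\Phi_a,\Phi_a)-\|y\|_E^2=a^T\mathsf Aa+O(\delta\Lambda^3).$$
Hence $\mathsf C^\delta=\mathsf A+O(\delta\Lambda^3)$. It follows that $\mathsf A\ge cI$ and $\|U_{\mathsf Ja}-U_a\|_E\le C\delta\Lambda^{3/2}$, which completes the proof. ∎

## 5. Proof of Theorem 1(b) and (c)

Let $T_k:H^{1/2}\to H^{-1/2}$ be the outgoing Dirichlet-to-Neumann map on $\partial B_{4R}$. It is holomorphic near $k=0$. Separation of variables gives $T_k=T_0+\mathrm ik\Pi_0+O(|k|^2)$, where $\Pi_0$ is the mean over the sphere.

Put $s=\omega/(v_b\sqrt\delta)$. The resonance problem is to find $0\ne u\in\mathcal H$ such that
$$
E(u,\phi)=F(u,\phi):=s^2\int_Du\phi+\beta(u,\phi)\qquad\text{for all }\phi\in\mathcal H,\tag{5.1}
$$
where
$$\beta(u,\phi)=k^2\int_{B_{4R}\setminus D}u\phi+\langle(T_k-T_0)u,\phi\rangle .$$

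Let $\|u\|_*=\|u\|_{L^2(B_{4R})}+\|u\|_{H^{1/2}(\partial B_{4R})}$. Then $|\beta(u,\phi)|\le C|\omega|\|u\|_*\|\phi\|_*$ and $\|u\|_*\le C\|u\|_E$. The function $\Phi_a$ is bounded by $C|a|$ and is harmonic outside $B_{2R}$. So Proposition 8 and the Poincaré inequality give
$$\|U_a\|_*\le C|a|,\qquad\|U_a-a_i\|_{L^2(D_i)}\le C\sqrt{\delta\Lambda}\,|a|.$$
For $y,\phi\in\mathcal H_0$ and small $|\omega|$, it follows from (2.2) that
$$
|F(y,\phi)|\le C|\omega|\|y\|_E\|\phi\|_E,\qquad|F(U_a,\phi)|\le C\big(|\omega|+|\omega|^2\sqrt\Lambda\big)|a|\|\phi\|_E.\tag{5.2}
$$

**Reduction to a matrix.** Write $u=U_a+y$ with $y\in\mathcal H_0$. For $\phi\in\mathcal H_0$, equation (5.1) reads $(E-F)(y,\phi)=F(U_a,\phi)$. If $|\omega|<\omega_0$ and $\omega_0$ is a small constant, a Neumann series gives a unique solution $y$. It is linear in $a$, holomorphic in $\omega$, and satisfies
$$\|y\|_E\le C\big(|\omega|+|\omega|^2\sqrt\Lambda\big)|a|.\tag{5.3}$$
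In particular, $a\ne0$ for every mode.

Testing (5.1) with the functions $U_{a'}$ leaves the equivalent system
$$\big(\mathsf A-s^2\mathsf M+\mathsf R(\omega)\big)a=0,\tag{5.4}$$
with $\mathsf R$ holomorphic. The multiplicity of a resonance is its order as a zero of the determinant of this system. For unit vectors $a,a'$ we have $\int_DU_aU_{a'}=a'^T\mathsf Ma+O(\delta\Lambda)$. So Proposition 8, (5.2) and (5.3) give
$$a'^T\mathsf Ra=-\beta(U_a,U_{a'})+O(\delta\Lambda^3+|\omega|^2\Lambda).\tag{5.5}$$

**Counting.** Let $0\le t\le1$, and suppose that $\det(\mathsf A-s^2\mathsf M+t\mathsf R)=0$ with $|\omega|<\omega_0$. Since $\mathsf M^{-1/2}\mathsf A\mathsf M^{-1/2}$ is real symmetric, there is an $n$ with
$$|s^2-\lambda_n|\le C\|\mathsf R\|\le C\big(\sqrt\delta\,|s|+\delta\Lambda|s|^2+\delta\Lambda^3\big).$$
As $c\le\lambda_n\le C\Lambda$, this forces $c\le|s|^2\le C\Lambda$. The right side is then at most $C\sqrt\delta\,|s|$. Thus $s$ lies in a disc of radius $C\sqrt\delta$ about one of the points $\pm\sqrt{\lambda_n}$.

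By the argument principle, the number of zeros in each component of the union of these discs is independent of $t$. Comparing $t=0$ with $t=1$ proves (b).

We record two consequences for a normalized mode $u$ of a resonance associated with $\lambda_n$:
$$
(\mathsf A-\lambda_n\mathsf M)a=O(\sqrt{\delta\Lambda}),\qquad\|u-\Phi_a\|_E\le C\sqrt\delta\,\Lambda.\tag{5.6}
$$

**The next term.** The mean of $V_a$ over $\partial B_{4R}$ is $q\cdot a/(16\pi R)$. In particular $|q|\le C$. At a resonance $|\omega|\le C\sqrt{\delta\Lambda}$, so (5.5), Proposition 8 and the expansion of $T_k$ give
$$\mathsf R=-\frac{\mathrm ik}{4\pi}qq^T+O(\delta\Lambda^3).$$
Under the hypothesis of (c), (5.6) allows us to rescale $a$ so that $\xi^T\mathsf Ma=1$ and $a=\xi+O_g(\sqrt{\delta\Lambda})$. Here we may assume that $\delta$ is small in terms of $g$, since otherwise (c) follows from (b). Multiplying (5.4) by $\xi^T$ gives
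$$s^2=\lambda_n-\frac{\mathrm ik}{4\pi}(q\cdot\xi)^2+O_g(\delta\Lambda^3).\tag{5.7}$$
Now divide $s^2-\lambda_n$ by $s+\sqrt{\lambda_n}=2s+O(\sqrt\delta)$, and use $k=v_b\sqrt\delta\,s/v$. This proves (c). ∎

## 6. Uniform approximation of the modes

**Proposition 9.** Every normalized mode with $|\omega|<\omega_0$ satisfies $\|u-\Phi_a\|_{L^\infty(B_{3R})}\le C\delta^{1/6}$.

*Proof.* We use Stampacchia's truncation method, which requires no upper bound on $\sigma$. Put $Y=u-\Phi_a$. By (5.6), $\|Y\|_{L^2(B_{4R})}\le C\sqrt\delta\Lambda$ and $\|u\|_{L^2(B_{4R})}\le C$. In $B_{4R}\setminus\overline{B_{2R}}$ we have $\Delta Y=-k^2u$, so $|Y|\le C\sqrt\delta\Lambda$ on $\partial B_{3R}$.

Let $t\ge t_0=C\sqrt\delta\Lambda$ with $C$ large. Put $\phi=\max(\operatorname{Re}Y-t,0)$ in $B_{3R}$ and $\phi=0$ outside, and let $m(t)=|\{\phi>0\}|$. Then $\phi\in\mathcal H$. By Chebyshev's inequality, $\phi$ vanishes on at least half of each $D_i$. The Poincaré, Sobolev and Hölder inequalities therefore give
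$$\|\phi\|_{W^{1,10/7}(D)}+\|\phi\|_{L^2(D)}\le C\sqrt\delta\,m(t)^{1/5}\|\phi\|_E,\qquad\|\nabla\phi\|_{L^{10/7}}+\|\phi\|_{L^2}\le Cm(t)^{1/5}\|\phi\|_E .$$
By (5.1), (4.2) and $|s|^2\le C\Lambda$,
$$\|\phi\|_E^2=\operatorname{Re}\big(F(u,\phi)-E(\Phi_a,\phi)\big)\le C\Lambda\delta^{1/5}m(t)^{1/5}\|\phi\|_E .$$
Since $\|\phi\|_{L^6}\le C\|\phi\|_E$, it follows that
$$m(t')\le\Big(\frac{C\Lambda\delta^{1/5}}{t'-t}\Big)^6m(t)^{6/5}\qquad(t'>t\ge t_0).$$
The exponent $6/5$ exceeds $1$, so Stampacchia's lemma [KS, Chapter II, Lemma B.1] gives $m(t_0+C\Lambda\delta^{1/5})=0$. The same argument applies to $-\operatorname{Re}Y$ and $\pm\operatorname{Im}Y$. ∎

## 7. A gradient estimate in a neck

Fix a neck and a point $x_0=(x_0',x_{0,3})\in G$ with $|x_0'|\le r_0/4$. Put $h_*=h(x_0')$ and
$$P_\rho=\{|x'-x_0'|<\rho,\ f_-(x')-\rho<x_3<f_+(x')+\rho\}.$$

**Lemma 10.** Let $u$ solve (1.1) in $B(x_e,10r_0)$, with $|\omega|\le1$ and $|u|\le S$.

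(i) We have
$$|\nabla u(x_0)|\le\frac C{h_*+\delta^2}\operatorname*{osc}_{P_{\max(h_*,\delta)}}u+CS .$$

(ii) If $[u]\equiv0$, then $|\nabla u(x_0)|\le C\big(S+\|\nabla u\|_{L^2(G)}\big)$.

The case $\omega=0$ is an estimate for the conductivity equation. The proof is a Campanato iteration, in the tradition of [LV]. Its main point is that on scales between $h_*/\delta$ and $\delta$, deleting the gap and gluing the two bodies together produces an almost harmonic function.

*Proof.* Put $m=\delta$ in case (i) and $m=r_0/4$ in case (ii). A small constant $c_1$ will be fixed below. The ball $B(x_0,h_*/4)$ lies in $P_{h_*/2}$ and meets at most one body. If $h_*\ge c_1^2m^2$, both claims follow from Lemma 4. So assume that $h_*<c_1^2m^2$.

**Step 1: notation.** Consider scales $\rho$ with $h_*/(c_1m)\le\rho\le c_1m$, and put
$$\theta=\rho+h_*/\rho\le2c_1m .$$
On the disc $|x'-x_0'|<\rho$, (2.1) gives $h\le C\theta\rho$ and $|\nabla f_\pm|\le C\theta$.

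On the cylinder $Z_\rho=\{|x'-x_0'|<\rho,\ |t|<\rho\}$ define the glued function $\tilde u(x',t)=u_\pm(x',|t|)$ for $\pm t>0$. Put
$$\mathcal E(\rho)=\rho^{-5/2}\min_{\ell\text{ affine}}\|\tilde u-\ell\|_{L^2(Z_\rho)},$$
and let $p(\rho)$ be the gradient of the minimizer. Also put
$$\mathcal A(\rho)^2=\rho^{-3}\!\int_{P_\rho}\!\delta\sigma|\nabla u|^2,\qquad\mathcal B(\rho)^2=\rho^{-3}\!\int_{P_\rho\cap G}\!|\nabla u|^2,\qquad\mathcal R(\rho)=\sqrt{\theta/m}\,\mathcal A(\rho)+\rho S .$$
Note that $\mathcal B^2\le\mathcal A^2/\delta$.

When working at a single scale, we divide both lengths and $u$ by $\rho$. The gap then has thickness and slopes $O(\theta)$, and
$$|\operatorname{div}(\delta\sigma\nabla u)|\le C\rho S\,\delta\sigma.\tag{7.1}$$
A smooth function $\varphi$ on $Z_1$ has a Lipschitz *lift* to $P_1$, equal to $\varphi(x',x_3-f_\pm)$ in $D_\pm$ and to $\varphi(x',0)$ in $G$.

**Step 2: one step of the iteration.** We claim that there are constants $\alpha\in(0,\frac12)$ and $C$, independent of small $c_1$, such that
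$$
\mathcal E(\alpha\rho)\le\tfrac12\mathcal E+C\mathcal R,\qquad|p(\alpha\rho)-p|\le C\mathcal E,\qquad\mathcal A(\alpha\rho)\le C(\mathcal E+|p|+\mathcal R).\tag{7.2}
$$
Quantities without an argument are taken at $\rho$.

Rescale, and let $\varphi\in C_c^\infty(Z_1)$. With $\nabla\tilde u$ the piecewise gradient,
$$-\int\tilde u\,\Delta\varphi=\int\nabla\tilde u\cdot\nabla\varphi+\int[u]\,\partial_t\varphi(x',0)\,dx'.$$
Test (7.1) with the lift of $\varphi$. The change of variables in $D_\pm$ produces an error $O(\theta\mathcal A\|\nabla\varphi\|_2)$. The gap contributes $O(\delta\sqrt\theta\,\mathcal B\|\nabla'\varphi(\cdot,0)\|_2)$. So the first integral on the right is $O(\mathcal R\|\varphi\|_{H^2})$.

The second integral vanishes in case (ii). In case (i) it is also $O(\mathcal R\|\varphi\|_{H^2})$, because $\|[u]\|_2^2\le C\theta\mathcal B^2\le C(\theta/\delta)\mathcal A^2$. Since $\|\varphi\|_{H^2}\le C\|\Delta\varphi\|_2$, we obtain
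$$\Big|\int\tilde u\,\Delta\varphi\Big|\le C\mathcal R\|\Delta\varphi\|_2 .$$

By Weyl's lemma, the orthogonal complement of $\Delta C_c^\infty(Z_1)$ in $L^2(Z_1)$ consists of harmonic functions. Hence $\|\tilde u-H\|_2\le C\mathcal R$ for some harmonic $H$. Apply Taylor's theorem and interior estimates to $H-\ell$, where $\ell$ is the minimizer. This gives
$$\mathcal E(\alpha\rho)\le C\alpha\mathcal E+C\alpha^{-5/2}\mathcal R .$$
Fixing $\alpha$ small proves the first inequality in (7.2). The second follows by comparing the two minimizers on $Z_\alpha$.

Let $u_0$ be the mean of $\tilde u$ on $Z_1$, so that $\|\tilde u-u_0\|_2\le C(\mathcal E+|p|)$. The trace inequality on the lower half of $Z_1$ and integration in $x_3$ give
$$
\int_{P_1\cap G}|u-u_0|^2\le C\theta\big((\mathcal E+|p|)^2+\mathcal A^2\big)+C\theta^2\mathcal B^2.\tag{7.3}
$$
Hence $\int_{P_1}\delta\sigma|u-u_0|^2\le C(\mathcal E+|p|)^2+C\theta\mathcal A^2$. Testing (7.1) with $\zeta^2\overline{(u-u_0)}$, for a lifted cutoff $\zeta$, gives Caccioppoli's inequality with weight $\delta\sigma$. This proves the third inequality in (7.2).

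**Step 3: summation.** Put $\rho_j=\alpha^jc_1m$. Let $J$ be the last index with $\rho_J\ge h_*/(c_1m)$, and use the subscript $j$ for quantities at scale $\rho_j$. Summing two geometric series gives
$$\sum_{j\le J}\sqrt{\theta_j/m}\le C\sqrt{c_1}.$$
Let $\mathcal K=\max_{j\le J}(\mathcal E_j+|p_j|+\mathcal A_j)$. The first inequality in (7.2) gives $\sum_{j\le J}\mathcal E_j\le2\mathcal E_0+C\sum_{j\le J}\mathcal R_j$. The other two then give
$$\mathcal K\le C(\mathcal E_0+|p_0|+\mathcal A_0+mS)+C\sqrt{c_1}\,\mathcal K .$$
Fix $c_1$ so small that the last term can be absorbed, and that $C\theta\le\frac12$ in (7.6) below. Bounding $\mathcal A_0$ by Caccioppoli's inequality on $P_{2\rho_0}$, we obtain
$$\mathcal K\le C\Big(m^{-1}\operatorname*{osc}_{P_m}u+mS\Big),\qquad h_*\le\rho_J\le Ch_*/m.\tag{7.4}$$

**Step 4: conclusion in case (i).** Rescale at $\rho=\rho_J$, so that the gap has thickness at most $C\delta$. We claim that
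$$
\|\phi\|_{L^3(P_1)}\le C\mathcal D,\qquad\mathcal D^2:=\int_{P_1}\delta\sigma|\nabla\phi|^2,\qquad\phi\in H_0^1(P_1).\tag{7.5}
$$
On $P_1\cap D_\pm$ this follows from the Sobolev inequality. In the gap, write $\phi=\phi_0+\phi_1$, where $\phi_0(x)=\phi(x',2f_--x_3)$ is the reflection from below. Then $\|\phi_0\|_6+\|\nabla\phi_0\|_2\le C\mathcal D$.

Since $\phi_1$ vanishes on the lower face, $\|\phi_1\|_2\le C\delta\|\partial_3\phi_1\|_2\le C\delta^{1/2}\mathcal D$. The Sobolev inequality in $\mathbb R^3$, applied to $\phi$, gives $\|\phi_1\|_6\le C\delta^{-1/2}\mathcal D$. Now $\|\phi_1\|_3^2\le\|\phi_1\|_2\|\phi_1\|_6$ proves (7.5).

This permits Moser iteration with uniform constants. Let $g=\max(\operatorname{Re}(u-u_0),0)+\rho S$. For $n\ge1$ and a lifted cutoff $\zeta$, test (7.1) with $\zeta^2(g^{2n-1}-(\rho S)^{2n-1})$. Using $\delta\sigma\le1$ and (7.5), we get
$$\|\zeta g^n\|_3\le Cn\,\|(\zeta+|\nabla\zeta|)g^n\|_2 .$$
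Iterate over $n=(3/2)^l$, and treat $-\operatorname{Re}$ and $\pm\operatorname{Im}$ in the same way. Since $\theta^2\mathcal B^2\le\mathcal A^2$, (7.3) yields
$$\sup_{P_{1/2}}|u-u_0|\le C\big(\|u-u_0\|_{L^2(P_1)}+\rho S\big)\le C(\mathcal K+\delta S).$$
In the original variables, the oscillation of $u$ on $B(x_0,h_*/4)$ is therefore at most $C(h_*/\delta)(\mathcal K+\delta S)$. Lemma 4 gives $|\nabla u(x_0)|\le C(\mathcal K/\delta+S)$, and (7.4) proves (i).

**Step 5: conclusion in case (ii).** Rescale at any $\rho_j$. In $P_1\cap G$ put
$$\hat u(x)=u_+\big(x',\min(f_+-x_3,\ x_3-f_-)\big).$$
Then $\|\nabla\hat u\|_2\le C\mathcal A$. Since $[u]=0$, the function $u-\hat u$ vanishes on both faces, so $\|u-\hat u\|_2\le C\theta(\mathcal A+\mathcal B)$. Test the equation in the gap with $\zeta(x')^2\overline{(u-\hat u)}$. This gives
$$\mathcal B(\alpha\rho)\le C(\mathcal A+\rho S)+C\theta\mathcal B,\tag{7.6}$$
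with $C$ independent of $c_1$.

Iterating and using (7.4), we find $\mathcal K+\mathcal B_J\le C(S+\|\nabla u\|_{L^2(G)})$. By (7.3), the same bound holds for $\rho_J^{-5/2}\|u-u_0\|_{L^2(P_{\rho_J})}$ in the original variables. Since now $\rho_J\asymp h_*$, Lemma 4 proves (ii). ∎

## 8. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** By Proposition 9, $|u|\le C$ in $B_{3R}$. Lemma 4 then gives $|\nabla u|\le C$ at the points of $\Omega'$ outside the balls $B(x_e,r_0/8)$ around the necks.

Let $x_0\in\Omega$ lie in one of these balls. On the disc $|x'-x_0'|<\max(h_*,\delta)$ we have $h\le C(h_*+\delta^2)$. By Lemma 5, Proposition 9 and $|W_e|\le\frac12$,
$$\operatorname*{osc}_{P_{\max(h_*,\delta)}}u\le C\big(|b_e|+\delta^{1/6}+h_*+\delta^2\big).$$
Since $h_*\ge c(\epsilon_e+|x_0-x_e|^2)$, Lemma 10(i) gives the upper bound.

For the lower bound, take $|x'|=C_1\delta$ in the neck. By (3.1), $w(x',0)\le CC_1^{-1}\log(2+2C_1)\le\frac12$ for a large constant $C_1$. Proposition 9 gives
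$$|[u](x')|\ge\tfrac12|b_e|-C\delta^{1/6}.$$
This difference is attained across a segment of length $h(x')\le C(\epsilon_e+\delta^2)$. ∎

**Proof of Corollary 3.** Put $b=a_2-a_1$ and $\varkappa=|D_1|^{-1}+|D_2|^{-1}$. By Theorem 1(a) and $|q|\le C$,
$$\mathsf A=\begin{pmatrix}q_1&0\\0&q_2\end{pmatrix}+K\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad K=-\mathsf C_{12}-\Gamma=\frac{\pi L}{\sqrt{\det Q}}+O(1).$$
Hence $\lambda_1\asymp1$ and $\lambda_2=\varkappa K+O(1)$. Theorem 1(b) gives the frequencies in (a), and shows that both resonances are simple.

Since $L\le2\Lambda$, both $\delta^{1/6}$ and $\sqrt{\delta\Lambda}$ are $o(1/L)$. By (5.6),
$$
\Big(\frac{q_1}{|D_1|}-\lambda_n\Big)a_1-\frac{Kb}{|D_1|}=o(1/L),\qquad\Big(\frac{q_2}{|D_2|}-\lambda_n\Big)a_2+\frac{Kb}{|D_2|}=o(1/L).\tag{8.1}
$$
For $n=2$, adding these equations with weights $|D_i|$ gives $|D_1|a_1+|D_2|a_2=O(1/L)$. So $|b|\asymp1$, and Theorem 2 completes (a).

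For $n=1$, (8.1) gives $b=O(1/L)$. Subtracting the two equations then gives
$$\varkappa Kb=\Big(\frac{q_1}{|D_1|}-\frac{q_2}{|D_2|}\Big)a_1+O(1/L).\tag{8.2}$$

For balls, put $z_i=r_i/(r_1+r_2)$ and let $\gamma$ be Euler's constant. The classical electrostatic expansions ([Le]; see [ADY, Section 4]) are
$$
q_i=4\pi r_*\sum_{l\ge1}\frac{z_i}{l(l-z_i)}+O(\sqrt\epsilon),\qquad-\mathsf C_{12}=4\pi r_*\Big(\frac12\log\frac{2r_*}\epsilon+\gamma\Big)+O(\sqrt\epsilon).\tag{8.3}
$$
Thus $q_i/|D_i|$ tends to $\sum_l\big(lz_i^2(l-z_i)\big)^{-1}$ times a positive factor independent of $i$. Since $z_1+z_2=1$,
$$z_2^2(l-z_2)-z_1^2(l-z_1)=(z_2-z_1)(l-1+z_1z_2).$$
If $r_1\ne r_2$, this has the same nonzero sign for all $l\ge1$, so the two limits differ. Then (8.2) gives $|b|\asymp1/L$, and Theorem 2 proves the first claim in (b).

Suppose that a reflection exchanges the bodies. Since $\omega_1$ is simple, $u_1$ is even or odd, and $b=O(1/L)$ shows that it is even. Hence $b=0$ and $[u_1]=0$. Proposition 8 and (5.3) give $\|u_1\|_E\le C$, so Lemma 10(ii) and Lemma 4 give $|\nabla u_1|\le C$ in $\Omega'$.

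For the matching lower bound, note that $\Phi_a=V_a$ has modulus $2^{-1/2}$ on $\partial D$. By comparison with $R/|x|$, its modulus on $\partial B_{2R}$ is at most half of that. Apply Proposition 9 at the ends of a radial segment from a farthest point of $\overline D$ to $\partial B_{2R}$. This gives $\sup_{\Omega'}|\nabla u_1|\ge c$.

Finally, (8.3), Theorem 1(d) and $\psi(\frac12)=-\gamma-2\log2$ give, for any two balls,
$$K=4\pi r_*\Big[\frac12\log\frac{r_*}{8\epsilon}-\psi\Big(\frac12+\delta\sqrt{\frac{2r_*}\epsilon}\Big)\Big]+O(\sqrt\epsilon).$$
For equal radii we have $r_*=r/2$ and $q_1=q_2=4\pi r\log2+O(\sqrt\epsilon)$. Also $\lambda_2=(q_1+2K)/|D_1|$, and its eigenvector satisfies $q\cdot\xi=0$. Substituting into (5.7) proves (c). ∎

## References

[ADH] H. Ammari, B. Davies, E. O. Hiltunen, *Functional analytic methods for discrete approximations of subwavelength resonator systems*, Pure Appl. Anal. 6 (2024).

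[ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).

[ADY] H. Ammari, B. Davies, S. Yu, *Close-to-touching acoustic subwavelength resonators: eigenfrequency separation and gradient blow-up*, arXiv:2001.04888.

[AKL] H. Ammari, H. Kang, M. Lim, *Gradient estimates for solutions to the conductivity problem*, Math. Ann. 332 (2005).

[BLY] E. S. Bao, Y. Y. Li, B. Yin, *Gradient estimates for the perfect conductivity problem*, Arch. Ration. Mech. Anal. 193 (2009).

[BO] G. K. Batchelor, R. W. O'Brien, *Thermal or electrical conduction through a granular material*, Proc. R. Soc. Lond. A 355 (1977).

[DL] H. Dong, H. Li, *Optimal estimates for the conductivity problem by Green's function method*, arXiv:1606.02793.

[FA] F. Feppon, H. Ammari, *Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies*, Stud. Appl. Math. 149 (2022).

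[GLZ] Y. Gong, H. Li, J. Zhang, *Subwavelength resonances and localization in finite resonator chains with a size defect*, arXiv:2611.19990.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[Le] J. Lekner, *Near approach of two conducting spheres: enhancement of external electric field*, J. Electrostat. 69 (2011).

[LQ] H. Lian, J. Qin, *Exact polarization energy for clusters of contacting dielectrics*, arXiv:2104.04175.

[LV] Y. Y. Li, M. Vogelius, *Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients*, Arch. Ration. Mech. Anal. 153 (2000).

[LZ1] H. Li, Y. Zhao, *The interaction between two close-to-touching convex acoustic subwavelength resonators*, arXiv:2305.13789.

[LZ2] H. Li, J. Zhang, *Resonant frequencies distribution for multiple closely spaced subwavelength resonators*, arXiv:2506.08522.

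[Po] L. Poladian, *Asymptotic behaviour of the effective dielectric constants of composite materials*, Proc. R. Soc. Lond. A 426 (1989).
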